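\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\eps}{\varepsilon}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal C}

\title{A short proof that the Post Correspondence Problem\\ for free groups is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carvalho recently showed that no algorithm decides whether two homomorphisms between finitely generated free groups agree on a nontrivial element, even if one of them is an embedding with image of finite index. We give a short proof of this theorem. A tag system determines a virtual endomorphism of a free group, and running the system only conjugates the fixed subgroup. By counting the occurrences of one generator, we see that the length of any nontrivial fixed element bounds the length of the queue after every round. The same argument gives undecidability when the image has index two, which is the least possible index.
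\end{abstract}

\section{Introduction}

In 1946, Post showed that one cannot decide whether two homomorphisms between finitely generated free monoids agree on some nonempty word \cite{Pos46}. The \emph{Post Correspondence Problem for free groups} is the same question for homomorphisms $g,h\colon F_Y\to F_A$, where $F_Y$ and $F_A$ are the free groups on finite sets $Y$ and $A$: is the equalizer
\[
\Eq(g,h)=\{x\in F_Y\mid g(x)=h(x)\}
\]
nontrivial? Its decidability was a well-known open question (see \cite{MNU14,CL21}) until Carvalho proved the following result \cite[Theorem~A]{Car26}.

\begin{theoremA}
It is undecidable whether $\Eq(g,h)\neq\{1\}$, for homomorphisms $g,h\colon F_Y\to F_A$ of finitely generated free groups such that $h$ is injective and $h(F_Y)$ has finite index in $F_A$.
\end{theoremA}

This paper gives a simpler proof of Theorem~A. We start, as Carvalho does, from the halting problem for cyclic tag systems. Beyond that, we use only free reduction and Schreier's basis for a subgroup of finite index.

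\paragraph{Fixed subgroups and equalizers.}
When $h$ is injective, $\Eq(g,h)$ is finitely generated by a theorem of Goldstein and Turner \cite{GT86}. When $h$ is bijective, $\Eq(g,h)$ is the fixed subgroup of the endomorphism $h^{-1}\circ g$, and a basis can be computed by the work of Bogopolski and Maslakova \cite{BM16} and Mutanguha \cite{Mut}. Thus the problem is decidable for index one. In \cite{Car26}, the index is the period of the cyclic tag system being simulated. As a by-product of our proof, we find that index two is enough, and that $g$ need only vary by inner automorphisms.

\begin{theoremB}
There are fixed homomorphisms $g,h\colon F_Y\to F_A$ of finitely generated free groups, with $h$ injective and $h(F_Y)$ of index two, for which the following problem is undecidable: given $b\in F_A$, is there an element $x\neq1$ with $b\,g(x)\,b^{-1}=h(x)$?
\end{theoremB}

\paragraph{Outline of the proof of the main result.}
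A \emph{virtual endomorphism} of $F_A$ is a homomorphism $\theta\colon H\to F_A$ defined on a subgroup $H\leq F_A$ of finite index. Theorem~A amounts to saying that the triviality of $\Fix(\theta)=\{w\in H\mid\theta(w)=w\}$ is undecidable.

We run a tag system in \emph{rounds}, each of which consumes the whole queue. To the configuration after $k$ rounds, with queue $c_k$, we attach a virtual endomorphism $\theta_k$. Its definition involves one extra generator $t$. Conjugation by $c_kt$ carries $\Fix(\theta_k)$ onto $\Fix(\theta_{k+1})$, and the fixed-point equation shows that it does so without increasing the number of letters $t^{\pm1}$. For $w\neq1$, this can happen only if $w$ or $w^{-1}$ begins with $c_kt$, so that the conjugation just rotates the word. Hence a nontrivial fixed element of $\theta_0$ is longer than every $c_k$. Conversely, if the $c_k$ have bounded length, then the computation repeats, and one period spells out a fixed element.

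\paragraph{Relation to earlier work.}
The encoding is due to Carvalho. For a cyclic tag system, our $\theta_0$ is the virtual endomorphism of \cite[Section~5.1]{Car26} with its step-counting letter deleted, and our $t$ is his marker $p$. The maps $T_i$ below are the output maps of an inverse transducer, as in \cite{Sil13,Car26}. On positive words, these maps and the division into rounds are familiar from periodically iterated morphisms; see Endrullis and Hendriks \cite{EH12}.

What is new is the proof that the encoding works. The difficulty is to exclude fixed elements that arise from cancellation rather than from the computation. Carvalho reads a hypothetical fixed loop one letter at a time and tracks the discrepancy between input and output. He proves that a distinguished sequence of discrepancies simulates the tag system, and that it has no repetition unless the system halts. He then orients edges, in the manner of \cite{GT86}, to compare an arbitrary reduced loop with that sequence. Finally, he passes from a partial transducer to a complete one to obtain finite index. We replace these steps by one conjugation identity (Lemma~\ref{lem:conjugate}) and one observation on reduced words (Lemma~\ref{lem:rotate}). No discrepancies or paths are analysed, and the index is finite from the start. The step counter is not needed because we reduce from boundedness instead of halting.

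Section~2 contains the preliminaries. The virtual endomorphisms are constructed and studied in Section~3, and Theorem~A is deduced in Section~4. Section~5, which is not needed for Theorem~A, proves Theorem~B.

\section{Preliminaries and notation}

\subsection{Tag systems}

A \emph{periodic tag system} $\cC$ consists of a finite nonempty alphabet $\Sigma$, a period $m\geq1$, words $u_{i,a}\in\Sigma^*$ for $i\in\Z/m\Z$ and $a\in\Sigma$, and an initial word $c_0\in\Sigma^*$. A \emph{configuration} is a pair $(i,c)$ formed by a \emph{phase} $i\in\Z/m\Z$ and a \emph{queue} $c\in\Sigma^*$. The system starts at $(0,c_0)$ and performs the steps
\[
(i,ac)\longmapsto(i+1,c\,u_{i,a})\qquad(a\in\Sigma,\ c\in\Sigma^*).
\]
It \emph{halts} if the queue becomes the empty word $\eps$. \emph{Cyclic tag systems} are the special case in which $\Sigma=\{0,1\}$ and $u_{i,0}=\eps$ for all $i$. Their universality gives the following standard fact.

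\begin{theorem}[Cook \cite{Coo04}]\label{thm:cook}
No algorithm decides whether a given cyclic tag system halts.
\end{theorem}

If the queue has length $n\geq0$, we call the next $n$ steps a \emph{round}. Its effect is
\begin{equation}\label{eq:round}
(i,\ a_1a_2\cdots a_n)\ \Longrightarrow\ (i+n,\ u_{i,a_1}u_{i+1,a_2}\cdots u_{i+n-1,a_n}).
\end{equation}
In particular, a round does nothing if the queue is empty. For $k\geq0$, let $(i_k,c_k)$ be the configuration after $k$ rounds. The queue can become empty only at the end of a round, so $\cC$ halts if and only if some $c_k$ is empty. We call $\cC$ \emph{bounded} if the words $c_k$ have bounded length.

\begin{lemma}\label{lem:bounded}
No algorithm decides whether a given periodic tag system is bounded.
\end{lemma}

\begin{proof}
Such an algorithm would decide halting, contrary to Theorem~\ref{thm:cook}. Indeed, an unbounded system does not halt. For a bounded system, compute the pairs $(i_k,c_k)$ until one repeats. No new pair appears afterwards, so the system halts exactly when an empty queue has been seen.
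\end{proof}

\subsection{Reduced words}

Let $A=\Sigma\cup\{t\}$, where $t\notin\Sigma$. We identify elements of $F_A$ with reduced words. We write $|w|$ for the length of $w$, and $|w|_t$ for the total number of occurrences of $t$ and $t^{-1}$ in $w$.

\begin{lemma}\label{lem:rotate}
Let $1\neq w\in F_A$, let $c\in\Sigma^*$, and put $w'=(ct)^{-1}w(ct)$. If $|w'|_t\leq|w|_t$, then $|c|<|w|$ and $|w'|\leq|w|$.
\end{lemma}

\begin{proof}
Put $v=c^{-1}wc\neq1$. Multiplying a reduced word on either side by an element of $F_\Sigma$ cancels no letter $t^{\pm1}$, so $|v|_t=|w|_t$. The word $t^{-1}vt$ cannot be reduced, since otherwise $|w'|_t=|w|_t+2$. Hence $v$ begins with $t$ or ends with $t^{-1}$. Replacing $w$ by $w^{-1}$ inverts $v$ and $w'$ and changes none of the lengths, so we may assume that $v$ begins with $t$. This letter survives in $w=cvc^{-1}$, so $w=(ct)z$ for some $z$, with no cancellation. Then $|c|<|w|$, and $w'=z(ct)$ has length at most $|z|+|ct|=|w|$.
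\end{proof}

\section{Construction of a virtual endomorphism from a tag system}

Fix a periodic tag system $\cC$. Let $\sigma\colon F_A\to\Z/m\Z$ be the homomorphism with $\sigma(a)=1$ for $a\in\Sigma$ and $\sigma(t)=0$. Its kernel $H$ is a normal subgroup of index $m$.

We first extend the substitution in \eqref{eq:round} to $F_A$. For $i\in\Z/m\Z$, put
\[
T_i(a)=u_{i,a}\quad(a\in\Sigma),\qquad
T_i(t)=t,\qquad
T_i(x^{-1})=T_{i-\sigma(x)}(x)^{-1}\quad(x\in A),
\]
and, for letters $x_1,\ldots,x_n\in A\cup A^{-1}$, put
\[
T_i(x_1\cdots x_n)=T_i(x_1)\,T_{i+\sigma(x_1)}(x_2)\cdots T_{i+\sigma(x_1\cdots x_{n-1})}(x_n)\in F_A.
\]
Two adjacent inverse letters contribute inverse factors and do not affect the other subscripts. So $T_i$ is a well-defined map $F_A\to F_A$, and
\begin{equation}\label{eq:product}
T_i(vw)=T_i(v)\,T_{i+\sigma(v)}(w)\qquad(v,w\in F_A).
\end{equation}
Each letter $t^{\pm1}$ contributes itself, and every other letter contributes an element of $F_\Sigma$. Therefore
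\begin{equation}\label{eq:count}
|T_i(w)|_t\leq|w|_t\qquad(w\in F_A).
\end{equation}
Finally, put $b_k=c_kt$. By \eqref{eq:round},
\begin{equation}\label{eq:next}
T_{i_k}(b_k)=b_{k+1}\qquad\text{and}\qquad i_k+\sigma(b_k)=i_{k+1}.
\end{equation}

By \eqref{eq:product}, each $T_i$ restricts to a homomorphism on $H$. We can thus define virtual endomorphisms
\[
\theta_k\colon H\longrightarrow F_A,\qquad
\theta_k(w)=b_k\,T_{i_k}(w)\,b_k^{-1}\qquad(k\geq0).
\]

\begin{lemma}\label{lem:conjugate}
For every $k\geq0$, we have $\Fix(\theta_{k+1})=b_k^{-1}\Fix(\theta_k)\,b_k$.
\end{lemma}

\begin{proof}
Since $H$ is normal, $w\mapsto w'=b_k^{-1}wb_k$ is a bijection of $H$. Apply $T_{i_k}$ to the equality $b_kw'=wb_k$. By \eqref{eq:product} and \eqref{eq:next}, we get
\[
b_{k+1}\,T_{i_{k+1}}(w')=T_{i_k}(w)\,b_{k+1}.
\]
Thus $\theta_{k+1}(w')=T_{i_k}(w)=b_k^{-1}\theta_k(w)\,b_k$, and this equals $w'$ if and only if $\theta_k(w)=w$.
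\end{proof}

\begin{theorem}\label{thm:fix}
The system $\cC$ is bounded if and only if $\Fix(\theta_0)\neq\{1\}$.
\end{theorem}

\begin{proof}
Suppose that $\cC$ is bounded. Then $(i_k,c_k)=(i_l,c_l)$ for some $k<l$. Consider the nonempty positive word $w=b_k\cdots b_{l-1}$. By \eqref{eq:product} and \eqref{eq:next}, and since $b_l=b_k$,
\[
\sigma(w)=i_l-i_k=0
\qquad\text{and}\qquad
T_{i_k}(w)=b_{k+1}\cdots b_l=b_k^{-1}wb_k.
\]
So $1\neq w\in\Fix(\theta_k)$, and $\Fix(\theta_0)\neq\{1\}$ by Lemma~\ref{lem:conjugate}.

Conversely, let $1\neq w_0\in\Fix(\theta_0)$, and define $w_{k+1}=b_k^{-1}w_kb_k$ for $k\geq0$. By Lemma~\ref{lem:conjugate}, we have $1\neq w_k\in\Fix(\theta_k)$, which means that $w_{k+1}=T_{i_k}(w_k)$. Hence $|w_{k+1}|_t\leq|w_k|_t$ by \eqref{eq:count}. Lemma~\ref{lem:rotate} now gives $|c_k|<|w_k|$ and $|w_{k+1}|\leq|w_k|$ for every $k$. Therefore $|c_k|<|w_0|$ for every $k$, and $\cC$ is bounded.
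\end{proof}

\section{The Post Correspondence Problem for free groups}

\begin{proof}[Proof of Theorem A]
Given a periodic tag system $\cC$, compute a finite free basis of $H=\ker\sigma$ by Schreier's method, using the transversal $1,a,\ldots,a^{m-1}$ for some $a\in\Sigma$. Let $Y$ be a set in bijection with this basis, and let $h\colon F_Y\to F_A$ be the induced homomorphism. Then $h$ is injective, and its image $H$ has index $m$.

Put $g=\theta_0\circ h$. Its values on $Y$ can be computed from the definition of $T_0$. The map $h$ restricts to an isomorphism from $\Eq(g,h)$ onto $\Fix(\theta_0)$. By Theorem~\ref{thm:fix}, $\Eq(g,h)\neq\{1\}$ if and only if $\cC$ is bounded, and this is undecidable by Lemma~\ref{lem:bounded}.
\end{proof}

\section{Images of index two}

The index obtained above is the period of the tag system, so Theorem~B calls for a system of period two. We build one from a counter machine, adapting the halving and parity technique of Cocke and Minsky \cite{CM64}. This construction can also take the place of Theorem~\ref{thm:cook} in the proof of Theorem~A.

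A \emph{two-counter machine} has two counters with values in the nonnegative integers, and finitely many instructions. Each instruction $q$ has one of three forms:
\begin{itemize}
\item \emph{stop};
\item \emph{increment}: add one to a specified counter and go to instruction $r$;
\item \emph{test}: if a specified counter is positive, subtract one from it and go to $r$, and otherwise go to $s$.
\end{itemize}
Minsky proved that there is a fixed such machine for which it is undecidable, given an initial instruction and initial counter values, whether the machine stops \cite[Chapter~14]{Min67}.

\begin{lemma}\label{lem:two}
There are a finite alphabet $\Sigma$ and words $u_{i,a}\in\Sigma^*$, for $i\in\Z/2\Z$ and $a\in\Sigma$, such that it is undecidable, given $c_0\in\Sigma^*$, whether the resulting periodic tag system halts.
\end{lemma}

\begin{proof}
Take letters $x_q,y_q$ for each instruction $q$ of Minsky's machine, and a blank letter $z$. When the machine is at instruction $q$ with counter values $j$ and $l$, we represent it by the configuration
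\[
[q,j,l]=\bigl(0,\ x_q^{2J}y_q^{2L}\bigr),\qquad\text{where }J=2^j\text{ and }L=2^l.
\]
Write $a\to(u,v)$ to mean that $u_{0,a}=u$ and $u_{1,a}=v$, and abbreviate $a\to(u,u)$ to $a\to u$. Put $z\to\eps$.

If $q$ is a stop instruction, put $x_q\to\eps$ and $y_q\to\eps$, so that one round empties the queue. If $q$ increments the first counter, put $x_q\to x_r^2$ and $y_q\to y_r$, so that $[q,j,l]\Longrightarrow[r,j+1,l]$. If $q$ tests the first counter, take six new letters $d_1,d_2,d_3,e_1,e_2,e_3$, used only for this instruction, and put
\begin{align*}
x_q&\to(d_1,\eps), & d_1&\to d_2z, & d_2&\to(x_r,d_3), & d_3&\to x_s^2,\\
y_q&\to e_1, & e_1&\to e_2z, & e_2&\to(y_r,e_3), & e_3&\to y_s.
\end{align*}
The first two rounds are then
\[
[q,j,l]\Longrightarrow\bigl(0,\ d_1^{J}e_1^{2L}\bigr)
\Longrightarrow\bigl(J\bmod2,\ (d_2z)^{J}(e_2z)^{2L}\bigr).
\]
In the third round, every $d_2$ and every $e_2$ is read in phase $J\bmod2$. If $j>0$, then $J$ is even, and the result is $(0,x_r^Jy_r^{2L})=[r,j-1,l]$. If $j=0$, then $J=1$, and the result is $(1,d_3e_3^{2L})$. This queue has odd length, so a fourth round gives $(0,x_s^2y_s^{2L})=[s,0,l]$.

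For instructions acting on the second counter, interchange $x$ and $y$ in these rules. The block representing the untouched counter now comes first. It has even length after every round, so it does not affect the phase, and the same computation applies.

Thus the tag system started at $[q,j,l]$ follows the machine. If the machine stops, the queue becomes empty. Otherwise, the system performs infinitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem B]
Use the alphabet and rules of Lemma~\ref{lem:two}. As in Lemma~\ref{lem:bounded}, it is undecidable, given $c_0$, whether the system is bounded. The subgroup $H$ has index two, and neither $H$ nor $T_0$ depends on $c_0$. Fix an embedding $h\colon F_Y\to F_A$ with image $H$, and let $g$ be the homomorphism $T_0\circ h$. For $b=c_0t$, the equation $b\,g(x)\,b^{-1}=h(x)$ says that $h(x)\in\Fix(\theta_0)$. By Theorem~\ref{thm:fix}, it has a solution $x\neq1$ if and only if the system with initial word $c_0$ is bounded.
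\end{proof}

\begin{thebibliography}{99}

\bibitem{BM16}
O.~Bogopolski and O.~Maslakova, An algorithm for finding a basis of the fixed point subgroup of an automorphism of a free group, \emph{Internat. J. Algebra Comput.} 26 (2016), 29--67.

\bibitem{Car26}
A.~Carvalho, The Post Correspondence Problem for free groups is undecidable, arXiv:2607.13951, 2026.

\bibitem{CL21}
L.~Ciobanu and A.~D. Logan, Variations on the Post Correspondence Problem for free groups, arXiv:2104.05772, 2021.

\bibitem{CM64}
J.~Cocke and M.~Minsky, Universality of tag systems with $P=2$, \emph{J. ACM} 11 (1964), 15--20.

\bibitem{Coo04}
M.~Cook, Universality in elementary cellular automata, \emph{Complex Systems} 15 (2004), 1--40.

\bibitem{EH12}
J.~Endrullis and D.~Hendriks, On periodically iterated morphisms, arXiv:1207.2336, 2012.

\bibitem{GT86}
R.~Z. Goldstein and E.~C. Turner, Fixed subgroups of homomorphisms of free groups, \emph{Bull. London Math. Soc.} 18 (1986), 468--470.

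\bibitem{Min67}
M.~L. Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{Mut}
J.~P. Mutanguha, Constructing stable images, preprint.

\bibitem{MNU14}
A.~Myasnikov, A.~Nikolaev and A.~Ushakov, The Post correspondence problem in groups, \emph{J. Group Theory} 17 (2014), 991--1008.

\bibitem{Pos46}
E.~L. Post, A variant of a recursively unsolvable problem, \emph{Bull. Amer. Math. Soc.} 52 (1946), 264--268.

\bibitem{Sil13}
P.~V. Silva, Fixed points of endomorphisms of virtually free groups, \emph{Pacific J. Math.} 263 (2013), 207--240.

\end{thebibliography}

\end{document}
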